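# A uniform proof of the classification of corefree fusion systems on the Sylow 3-subgroups of Fi₂₄′ and the Monster

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**Theorem.** *Let $S$ be a Sylow 3-subgroup of $\mathrm{Fi}_{24}'$ or of the Monster $\mathbb M$, and let $\mathcal F$ be a saturated fusion system on $S$ with $O_3(\mathcal F)=1$. In the first case $\mathcal F$ is realized by $\mathrm{Fi}_{24}'$ or $\mathrm{Fi}_{24}$. In the second it is realized by $\mathbb M$.*

**Previous work.** This theorem is due to Gautam [G], whose proof is the only one I know. It treats the two groups separately and uses a computer at each main stage:

- Essential subgroups are found by a new algorithm, which tests 572 and 787 classes of subgroups.
- Automizers are found by searching through subgroups of $\mathrm{SL}_7(3)$, $\mathrm{Sp}_{10}(3)$ and $\mathrm{Sp}_{12}(3)$.
- Uniqueness comes from computations of automorphism groups, normalizers and cohomology groups.

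**What is new.** We give one proof for both groups, without machine computation. We do not list the essential subgroups, determine $\operatorname{Aut}(S)$, or compute cohomology. The group $S$ has a large extraspecial normal subgroup $W$. The facts we need about its action on $W$ follow from the form $\sum a_ib_ic_i$ on a space of dimension 4 or 5. With $Z=Z(S)$ and $R=C_S(Z_2(S))$, the steps are:

1. $W$ is normal in $N_{\mathcal F}(Z)$ (§4).
2. $\mathcal F$ is generated by $N_{\mathcal F}(Z)$ and $\operatorname{Aut}_{\mathcal F}(R)$ (§5).
3. If $O_3(\mathcal F)=1$, then $\operatorname{Out}_{\mathcal F}(W)$ is irreducible on $W/Z$, and this identifies $N_{\mathcal F}(Z)$ (§6).
4. The remaining automorphisms of $R$ are then forced (§7).

No result of [G] is used. The published inputs are stated in §2. Like [G], we use the ATLAS and the tables of [BHR]; the latter depend on the classification of finite simple groups.

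The general plan follows Oliver [O1]. The start of §5 is his centralizer argument [O1, Lemma 2.3], also used in [G]. The argument of §4 adapts [O2, §2], which goes back to Goldschmidt and O'Nan. Intersecting two conjugates of $W$, as in §3, is a standard device for large extraspecial subgroups.

**Conventions.** Maps act on the right. The *rank* of a 3-group is the largest rank of an elementary abelian subgroup. A linear map $x\ne1$ is *quadratic* if $(x-1)^2=0$.

## 2. Quoted results

### Fusion systems

Besides the saturation axioms, we use the following facts about a saturated system $\mathcal F$ on $S$ [AKO, I.2.6, I.3.5, I.4.9, I.5.5].

- If $P$ is conjugate to a fully normalized subgroup $Q$, some morphism $N_S(P)\to S$ takes $P$ to $Q$.
- *Alperin's theorem.* $\mathcal F$ is generated by the automorphisms of $S$ and of the essential subgroups. An essential subgroup $E$ is centric and fully normalized, and $O_3(\operatorname{Aut}_{\mathcal F}(E))=\operatorname{Inn}(E)$.
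- $N_{\mathcal F}(Z(S))$ is saturated.
- *The model theorem.* Suppose $Q$ is normal and centric in $\mathcal F$. Then $\mathcal F=\mathcal F_S(N)$ for a finite group $N$ with $S\in\operatorname{Syl}_3(N)$ and $C_N(Q)\le Q\trianglelefteq N$. If $N_1$ also has these two properties and $\operatorname{Aut}_{N_1}(Q)=\operatorname{Aut}_{\mathcal F}(Q)$, then an automorphism of $S$ carries $\mathcal F$ to $\mathcal F_S(N_1)$.

### The groups

| case | $G$ | $\hat G$ | $n$ | $m=n-1$ | $H$ | $L$ |
|---|---|---|---|---|---|---|
| Fi | $\mathrm{Fi}_{24}'$ | $\mathrm{Fi}_{24}$ | 5 | 4 | $\mathrm U_5(2)$ | $\mathrm{Alt}(5)$ |
| M | $\mathbb M$ | $\mathbb M$ | 6 | 5 | $2.\mathrm{Suz}$ | $\mathrm M_{11}$ |

Fix $S\in\operatorname{Syl}_3(G)$. For (I1)–(I3) see [At, W1, W2, W3].

**(I1)** $Z=Z(S)$ has order 3. The group $W=O_3(N_{\hat G}(Z))$ is extraspecial of exponent 3 and order $3^{2n+1}$, and $C_{\hat G}(W)=Z$. Thus $V=W/Z$ is a symplectic space and $\operatorname{Out}(W)=\mathrm{GSp}(V)$. The group $H=C_G(Z)/W$ is irreducible on $V$. The group $\hat H=N_{\hat G}(Z)/W$ contains $-1$, and $\hat H/\langle-1\rangle=\operatorname{Aut}(H)$. Put $T=S/W$.

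**(I2)** There is $Y\trianglelefteq S$ of order 9 whose four subgroups of order 3 are conjugate in $N_G(Y)$. This normalizer has shape
$$3^{2+4+8}.(\mathrm{Alt}(5)\times\mathrm{SL}_2(3)).2\quad\text{or}\quad 3^{2+5+10}.(\mathrm M_{11}\times\mathrm{GL}_2(3)).$$
Put $U=O_3(N_G(Y))$, $\tilde L=O^{3'}(C_G(Y))$ and $R=C_S(Y)$. Then $|U|=3^{3m+2}$ and $\tilde L/U\cong L$.

**(I3)** The maximal subgroups of $H/Z(H)$ of index prime to 3 are:

- in case Fi, $3\times \mathrm U_4(2)$, $\ 3^4{:}\mathrm{Sym}(5)$ and $\mathrm{Sym}(3)\times3^{1+2}{:}\mathrm{SL}_2(3)$;
- in case M, $3.\mathrm U_4(3).2$, $\ 3^5{:}\mathrm M_{11}$ and $3^{2+4}{:}2(\mathrm{Alt}(4)\times2^2).2$.

Let $A\trianglelefteq T$ be the elementary abelian group $3^m$ in the second entry, written additively. Then $C_T(A)=A$, and $\operatorname{Aut}_{\hat H}(A)$ is $\langle-1\rangle\times\mathrm{Sym}(5)$ or $\langle-1\rangle\times \mathrm M_{11}$. The $L$-module $A$ is absolutely irreducible, and
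$$A=\{a\in\mathbb F_3^5:\textstyle\sum a_i=0\}\quad\text{or}\quad A=\mathcal C/\langle\mathbf 1\rangle ,$$
with $L$ permuting coordinates. Here $\mathcal C\le\mathbb F_3^{12}$ is the extended ternary Golay code containing the all-one word $\mathbf 1$.

**(I4)** [BHR, Tables 8.64, 8.65, 8.80, 8.81.] Let $M$ be an irreducible maximal subgroup of $\mathrm{Sp}(V)$ of order divisible by $3^5$. Suppose $M$ preserves no nontrivial direct sum decomposition of $V\otimes\overline{\mathbb F}_3$, and no decomposition $V=V'\otimes V''$ with both factors of dimension at least 2. Then $M\cong2\times \mathrm U_5(2)$ if $n=5$, and $M\cong2.\mathrm{Suz}$ if $n=6$. Moreover $M$ is unique up to conjugacy in $\mathrm{GSp}(V)$.

### The vectors $t_i$

In case Fi, let $t_1,\dots,t_5\in A$ be the permutations of $(1,1,1,1,-1)$. Their sum is zero.

In case M we use standard facts on the Golay code [CS]. It is self-dual, with nonzero weights 6, 9 and 12. Its 22 words of shape $1^60^6$ give eleven pairs $\pm t_1,\dots,\pm t_{11}$ in $A$, which $L$ permutes sharply 4-transitively. The $t_i$ are the columns of a check matrix of the perfect Golay code, whose automorphism group is $2\times\mathrm M_{11}$. In particular, each nonzero element of $A$ is uniquely of the form $\pm t_i$ or $\pm t_i\pm t_j$ with $i<j$.

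In both cases the $t_i$ span $A$, any four are independent, and the stabilizer of $\{\pm t_i\}$ in $\mathrm{GL}(A)$ is $\operatorname{Aut}_{\hat H}(A)$. The group $T/A$ has order $3^{m-3}$. It fixes two of the vectors, say $t_1,t_2$, and permutes the remaining $\langle t_i\rangle$ regularly. Hence
$$C_A(g)=\langle t_1,t_2\rangle\ \text{ and }\ [A,g,g]\neq0\qquad(g\in T\setminus A).\tag{1}$$
So an elementary abelian subgroup $B\le T$ with $B\not\le A$ has rank at most $m-1$. If equality holds, then $B\cap A=\langle t_1,t_2\rangle$ and $BA=T$.

## 3. The structure of $S$

Define $f_0(a,b,c)=\sum a_ib_ic_i$ on $A$. In case M this is well defined because $\mathcal C$ is self-dual. Let $h(a)$ be the rank of the bilinear form $f_0(a,\cdot,\cdot)$.

**Lemma 1.** *Let $0\ne a\in A$.*

(a) *In case M, $h(a)=4$. In case Fi, $h(a)=2,3,4,3$ when $a$ has weight $2,3,4,5$ respectively.*

(b) *$f_0(a,a,\cdot)=0$ if and only if $a=\pm t_i$ for some $i$. In that case $f_0(a,\cdot,\cdot)$ has radical $\langle a\rangle$.*

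(c) *An $L$-invariant symmetric trilinear form $f$ on $A$ with $f(b,b,b)=0$ for all $b$ is a multiple of $f_0$.*

*Proof.* Multiply words coordinatewise.

*Case Fi.* The radical of $f_0(a,\cdot,\cdot)$ is $\{b\in A:ab\in\langle\mathbf 1\rangle\}$. This is $\langle a\rangle$ if $a$ has weight 5. Otherwise it consists of the elements of $A$ vanishing on the support of $a$. This gives (a) and (b).

Since $A$ is a direct summand of $\mathbb F_3^5$, the form $f$ extends to an invariant form on $\mathbb F_3^5$. By 3-transitivity, the extension is a combination of $\sum a_ib_ic_i$ and forms with a factor $\sum a_i$, $\sum b_i$ or $\sum c_i$. This gives (c).

*Case M.* The three words representing $a$ have total weight 24, so we may take $a$ of weight 6. A word $b\in\mathcal C$ represents an element of the radical exactly when $ab\in\mathcal C$. By the minimum weight, this means $ab\in\langle a\rangle$, that is, $b$ is constant on the support of $a$. So the radical is isomorphic to the space of codewords vanishing on that support. This space has dimension at most 1, by the minimum weight. It is nonzero, since the restriction of $\mathcal C$ to the support is orthogonal to $a$ and so has dimension at most 5. This gives (a) and (b).

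The stabilizer of $t_i$ in $L$ contains $\mathrm{Alt}(6)$, which is irreducible on $A/\langle t_i\rangle$ since $5\nmid|\mathrm{GL}_3(3)|$. Hence $f(t_i,t_i,\cdot)=0$. By 3-transitivity, $f$ is now determined by $f(t_1,t_2,t_3)$. This gives (c). ∎

Since $[W,Y]\le Z$, we have $Z<Y\le W$, and so $S=RW$. For $X=Z^g$ with $g\in N_G(Y)$, put $W_X=C_{W^g}(Y)$. This group has order $3^{2n}$ and derived subgroup $X$. It is normal in $C_G(Y)$, so it lies in $U$.

Fix such an $X\ne Z$ and put $\Phi=W_X\cap W=W_X\cap W_Z$. Then $\Phi'\le X\cap Z=1$, so $|\Phi|\le3^{n+1}$. The image of $W_X$ in $T$ is therefore elementary abelian of rank at least $m$. So it equals $A$, and $|\Phi|=3^{n+1}$. Comparing orders gives $U=W_ZW_X$. Put
$$V_1=Y/Z,\qquad V_2=\Phi/Z=V_2^\perp,\qquad V_3=W_Z/Z=V_1^\perp,$$
and fix $u\in V\setminus V_3$. The group $\tilde L$ normalizes $A$ and these subspaces. It induces $L$ on $A$, since $\tilde L/U$ is simple and $R$ acts nontrivially.

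**Lemma 2.** *The spaces $V/V_3$, $V_3/V_2$, $V_2/V_1$, $V_1$ can be identified $\tilde L$-equivariantly with $\mathbb F_3$, $A$, $A^*$, $\mathbb F_3$ so that, for $a\in A$, the map $a-1$ induces*
$$\mathbb F_3\to A\to A^*\to\mathbb F_3,\qquad 1\mapsto a,\quad b\mapsto f(a,b,\cdot),\quad\lambda\mapsto\lambda(a),$$
*where $f=\pm f_0$. The symplectic form pairs $\lambda\in A^*$ with $b\in A$ to give $-\lambda(b)$. For $a\ne0$ we have $V_1\le[V,a]$ and $\dim[V,a]=2+h(a)$.*

*Proof.* We have $[V,A]\le V_3$ since $A$ centralizes $V_1$. We have $[V_3,A]\le V_2$ since $[W_Z,W_X]\le\Phi$.

As $\Phi$ is maximal abelian in $W^g$, commutation is a perfect pairing $\Phi/Y\times W_X/\Phi\to X$. So $[V_2,A]=V_1$, and the formula $\lambda_y(a)=([y,a],u)$ identifies $V_2/V_1$ with $A^*$. For $y\in V_2$,
$$(y,[u,a])=([y,a^{-1}],u)=-\lambda_y(a).$$
Hence $a\mapsto[u,a]$ identifies $A$ with $V_3/V_2$. The stated formulas now hold with $f(a,b,c)=([u,a,b,c],u)$. This form is trilinear, symmetric and $L$-invariant. Also $f(a,a,a)=0$, because $(a-1)^3=0$.

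Let $a\ne0$. Then $[V_2,a]=V_1$ and $C_V(a)\le V_3$. The space $C_V(a)$ meets $V_2$ in dimension $m$ and maps onto the radical of $f(a,\cdot,\cdot)$. Thus $\dim[V,a]=2+\operatorname{rank}f(a,\cdot,\cdot)$.

By Lemma 1(c), it remains to show that $f\ne0$. By (I3), some nontrivial $a\in Z(T)\le A$ has $\mathrm U_4(2)$ or $\mathrm U_4(3)$ as a composition factor of $C_H(a)$. If $f=0$, then $[V,a]$ has dimension 2. The last term of the derived series of $C_H(a)$ then centralizes $[V,a]\ge V_1$, so its preimage normalizes $Y$. This contradicts (I2). ∎

It follows that $[V,A]=V_3$, $[V_3,A]=V_2$ and $C_V(A)=V_1$. In particular $Y=Z_2(S)$. From $U=W_ZW_X$ we also get
$$U'=\Phi,\qquad[\Phi,U]=Y,\qquad U/\Phi\cong A\oplus A\ \text{ as an $L$-module}.\tag{2}$$

If $x\in\mathrm{Sp}(V)$ has order 3, the form $(v(x+x^{-1}-2),w)$ is alternating. So $(x-1)^2$ has even rank. That is, *$x$ has an even number of Jordan blocks of size 3.*

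**Lemma 3.** *Let $1\ne B\le T$ be elementary abelian.*

(a) *$\dim[V,x]\ge2m-4\ge m$ for all $1\ne x\in T$.*

(b) *The quadratic elements of $T$ are the $\pm t_i$.*

(c) *If $B$ has rank $m-i$ with $i\in\{0,1\}$, then $\dim C_V(B)\le1+i$.*

(d) *For some $1\neq b\in B$, the codimension of $C_V(B)+[V,b]$ exceeds the rank of $B$.*

*Proof.* (a) For $x\in A$ use Lemmas 1 and 2. For $x\notin A$, the map $x-1$ has rank $m-2$ on each of $A$ and $A^*$, by (1).

(b) By (1) and Lemma 1(b), only the $\pm t_i$ can be quadratic. By Lemma 2, $(t_i-1)^2$ kills $V_3$. Its rank is even, so it is zero.

(c) Suppose $B\le A$. Since $h\ge2$, no $y\ne0$ satisfies $f(y,B,\cdot)=0$. So $C_V(B)\le V_2$, and $C_V(B)/V_1$ is the annihilator of $B$ in $A^*$.

Otherwise $i=1$, $B\cap A=\langle t_1,t_2\rangle$ and $BA=T$. By Lemma 1(b), again $C_V(B)\le V_2$. Now $C_V(B)/V_1$ consists of $T$-invariant linear forms vanishing at $t_1$ and $t_2$. Such a form is determined by its value at $t_3$.

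(d) In case Fi we may assume $B\le A$. Indeed, an elementary abelian 3-subgroup of $\mathrm{SU}_5(2)$ has an orthonormal basis of eigenvectors, and $A$ is the diagonal subgroup. Note also that the weights of the four 1-spaces in a 2-dimensional ternary code sum to a multiple of 3. So they are not all 2 and not all 4.

Suppose $B$ has rank $m-i$ with $i\le1$. By Lemma 1(a) there is $0\ne b\in B\cap A$ with $h(b)\le m-1$. Then $\dim[V,b]\le n$ and $V_1\le[V,b]\cap C_V(B)$. By (c) the codimension is at least $n-i>m-i$.

Suppose $B$ has rank at most $m-2$. The codimension is at least that of $C_V(b)+[V,b]$, which is the number $j(b)$ of nontrivial Jordan blocks of $b$. Either $b$ has four blocks of size 3, or $j(b)\ge\dim[V,b]-2$. By (a), $j(b)\ge4$ in case M and $j(b)\ge2$ in case Fi. This leaves only rank 2 in case Fi. There we choose $b$ of weight at least 3, and get $j(b)\ge3$. ∎

**Lemma 4.** (a) *Every elementary abelian subgroup of $S/Z$ of rank at least $2n-1$ lies in $V$.*

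(b) *$C_{\hat G}(U)=Y=Z(R)$, and $U$ and $\Phi$ are characteristic in $R$.*

*Proof.* (a) Suppose its image $B$ in $T$ has rank $k>0$. Then $\dim C_V(B)\ge2n-1-k\ge n$. Lemma 3(a) gives $k\ge m-1$, which contradicts Lemma 3(c).

(b) An element centralizing $W_Z$ acts on $V$ trivially or as a transvection. Lemma 3(a) excludes transvections, so $C_{\hat G}(W_Z)=C_W(W_Z)=Y$. This proves the first assertion.

By (a), an automorphism of $R$ normalizing $Z$ normalizes $W_Z$. By the Frattini argument, $N_G(R)$ is transitive on the four subgroups $X<Y$. So $\operatorname{Aut}(R)$ permutes the four groups $W_X$. It therefore normalizes $U$ and $\Phi=U'$. ∎

From now on $\mathcal F$ is a saturated fusion system on $S$, and bars denote images in $T$.

## 4. Normality of $W$

**Proposition 5.** *$W$ is normal in $N_{\mathcal F}(Z)$.*

*Proof.* We work in $N_{\mathcal F}(Z)$. There $W$ is weakly closed, by Lemma 4(a). We first show that it is strongly closed.

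Call $P\le S$ *displaced* if $Z\le P$, $|P:P\cap W|=3$, and $P$ is conjugate to a subgroup of $W$. If $W$ is not strongly closed, displaced subgroups exist. Choose one with $|P|$ maximal and, subject to that, with $|N_W(P)|$ maximal. Put $P_0=P\cap W$.

A conjugate of $P$ inside $W$ contains $Z$, so it is normalized by $W$. By weak closure, the fully normalized conjugates of $P$ therefore lie in $W$. So there is a morphism $\varphi:N_S(P)\to S$ with $P\varphi\le W$. Put $B=N_W(P)\varphi$.

If $w\in N_W(P)$ and $w\varphi\in W$, then $P\langle w\rangle$ is displaced, so $w\in P_0$. Thus $B\cap W=P_0\varphi$, and
$$\bar B\cong N_W(P)/P_0=C_{W/P_0}(P)\ne1.$$
Since $B/Z$ is elementary abelian, so is $\bar B$, and $\bar B$ centralizes $V_*=P_0\varphi/Z$.

For each $b\in B\setminus W$, the group $(P_0\varphi)\langle b\rangle$ is displaced and has order $|P|$. The choice of $P$ gives $|C_{V/V_*}(b)|\le|\bar B|$. But $\dim C_{V/V_*}(b)$ is the codimension of $V_*+[V,b]$. This contradicts Lemma 3(d).

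So $W$ is strongly closed. Let $E$ be essential. The series $E\ge E\cap W\ge Z\ge1$ is invariant under its automizer, and $N_W(E)$ centralizes each factor. So $N_W(E)$ induces inner automorphisms of $E$. Hence $N_W(E)\le E$, and so $W\le E$. Alperin's theorem completes the proof. ∎

## 5. Generation

**Proposition 6.** *$\mathcal F=\langle N_{\mathcal F}(Z),\operatorname{Aut}_{\mathcal F}(R)\rangle$.*

*Proof.* Call the right side $\mathcal F_0$, and suppose $\mathcal F_0\ne\mathcal F$. Choose an essential subgroup $E$ of largest order with $\operatorname{Aut}_{\mathcal F}(E)\not\subseteq\mathcal F_0$. By Alperin's theorem, every morphism whose domain has order greater than $|E|$ lies in $\mathcal F_0$.

**Claim 1.** *If $\alpha\in\operatorname{Aut}_{\mathcal F}(E)\setminus\mathcal F_0$ and $X=Z\alpha$, then $E=C_S(X)$ and $X\not\le W$.*

We have $Z\ne X\le Z(E)$. Choose a morphism $\psi:C_S(X)\to S$ with $X\psi=Z$. Then $\alpha\psi$ lies in $N_{\mathcal F}(Z)$, so $\psi\notin\mathcal F_0$. Hence $C_S(X)=E$.

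Suppose $X\le W$. Then $B=C_W(X)\alpha$ has exponent 3, order $3^{2n}$ and derived subgroup $X$. So $B\cap W$ is abelian, and $\bar B$ is elementary abelian of rank at least $n-1$. Thus $\bar B=A$. Since $B$ centralizes $X$, we get $XZ=Y$ and $E=R$, a contradiction. This proves Claim 1.

Fix such an $\alpha$, let $x$ generate $Z\alpha$, and put
$$W_0=E\cap W=C_W(x),\qquad B=W_0\alpha,\qquad I=B\cap W.$$
These are normal subgroups of $E$, with $x\in B$ and $[W_0,B]\le I$. Claim 1 applied to $\alpha^{-1}$ gives $I\cap Z=1$. Hence $I\le Z(W_0)$. Now $E$ acts by conjugation on the set
$$\Sigma=I\cap\{x^{-1}x^w:w\in W\}.$$

**Claim 2.** *$|\Sigma|\equiv1\pmod3$.*

We show that 1 is the only fixed point of $E$ on $\Sigma$. Otherwise there is $w\in W$ with $x\ne x^w\in B\cap Z(E)$. Then $E\le C_S(x^w)=E^w$, so $w$ induces an automorphism $c$ of $E$. It is not inner, because it moves $x$.

The map $\alpha c\alpha^{-1}$ takes $Z$ into $W$, so it lies in $\mathcal F_0$ by Claim 1. By Sylow's theorem there is $\gamma\in\operatorname{Aut}_{\mathcal F_0}(E)$ with $(\gamma\alpha)c(\gamma\alpha)^{-1}\in\operatorname{Aut}_S(E)$. By the extension axiom, $\gamma\alpha$ extends to a subgroup properly containing $E$. So $\gamma\alpha\in\mathcal F_0$, a contradiction. This proves Claim 2.

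Let $x$ have $2r$ Jordan blocks of size 3 and $s$ blocks of size 2 on $V$. Then $r\le2$, and if $r=2$ all blocks have size 3. Since $C_V(x)^\perp=[V,x]$, the radical of $C_V(x)$ is
$$V_*=C_V(x)\cap[V,x],\qquad\dim V_*=2r+s.$$
Let $D$ be the preimage of $C_V(x)$ in $W$. As $\dim C_V(x)=2n-4r-s$, every maximal abelian subgroup of $D$ has rank $n+1-r$. Also $|D:W_0|\le3$.

We make $W$ an $\mathbb F_3$-space by Baer's addition, in which $ab=a+b+\frac12[a,b]$. Automorphisms of $W$ are linear, and sums agree with products for commuting elements.

**Case 1: $W_0<D$.** Here $[D,x]=Z$, so $\{x^{-1}x^w:w\in W\}$ is the full preimage of $[V,x]$. Thus $\Sigma$ is a subgroup, and it is trivial by Claim 2. That is,
$$IZ/Z\cap[V,x]=0.\tag{3}$$
So no nontrivial element of $I$ centralizes $D$. Hence $I$ embeds in $\operatorname{Hom}(D/W_0,Z)$, and $|I|\le3$. If $|I|=3$, then $W_0=C_D(I)$ contains a maximal abelian subgroup of $D$. So, whether or not $I=1$, the group $\bar B\cong B/I$ has rank at least $n-r$.

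Since $(x-1)^3=0$ on $W$, we have $[V,x,x]\le W_0/Z<C_V(x)$. So $r\ne2$. As $T$ has rank $n-1$, it follows that $r=1$ and $A\le\bar B$. By (3) and $[W_0,B]\le I$, the group $B$ centralizes the 2-space $[V,x,x]$. This contradicts $C_V(A)=V_1$.

**Case 2: $W_0=D$.** Counting dimensions shows that $W(x-1)$ maps isomorphically onto $[V,x]$. So $J=W(x-1)\cap W_0$ is $E$-invariant and maps isomorphically onto $V_*$. Thus $I\le Z(W_0)=J\oplus Z$.

Define an $E$-invariant bilinear map $\beta:J\times J\to Z$ by
$$\beta(y,\,w-w^x)=[y,w].$$
It is well defined because $C_W(x)$ centralizes $J$. If $s=0$ then $\beta=0$, since then $V_*=V(x-1)^2$ is orthogonal to $\ker(x-1)^2$.

For $y=w-w^x$ we have $x^{-1}x^w=(w^x)^{-1}w=y+\frac12[y,w]$. Therefore
$$\Sigma=\{y+\zeta\in I:\ y\in J,\ \zeta\in Z,\ \zeta=\tfrac12\beta(y,y)\}.$$
This is the zero set in $I$ of a polynomial of degree at most 2, and of degree at most 1 if $s=0$. By the Chevalley–Warning theorem, the number of zeros is divisible by 3 whenever $\dim I$ exceeds the degree. So Claim 2 gives
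$$\dim I\le2,\qquad\text{and}\qquad\dim I\le1\ \text{ if }s=0.\tag{4}$$

Next, $B$ centralizes $J$. Otherwise $[J,B]\le I\cap J$ contains an $E$-fixed vector $y\ne0$. Invariance of $\beta$ gives $\beta(y,[J,B])=0$. So $y\in\Sigma$, contrary to the proof of Claim 2.

Thus $\bar B$ centralizes $V_*$. By Lemma 3(c), its rank is at most $n-\min(2r+s,3)$. Its rank is also at least $n+1-r-\dim I$, because $B\cong D$. Hence
$$\dim I\ge1-r+\min(2r+s,3).$$
If $s=0$, then $r\in\{1,2\}$ and the right side is 2. If $s>0$, then either $r=1$, or $r=0$ and $s\ge4$ by Lemma 3(a). The right side is then at least 3. Both conclusions contradict (4). ∎

## 6. Identifying $N_{\mathcal F}(Z)$

From now on assume $O_3(\mathcal F)=1$. By Proposition 5, $N_{\mathcal F}(Z)$ has a model $N$ with $W\trianglelefteq N$. Put
$$K=N/W=\operatorname{Out}_{\mathcal F}(W)\le\mathrm{GSp}(V).$$
Then $T\in\operatorname{Syl}_3(K)$. Proposition 6 shows:

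$(*)$ *No nontrivial subgroup of $R$ is both normal in $N$ and $\operatorname{Aut}_{\mathcal F}(R)$-invariant.*

**Proposition 7.** *$K$ is irreducible on $V$.*

*Proof.* We first observe:

$(\dagger)$ *Every $\operatorname{Aut}_{\mathcal F}(S)$-invariant subgroup $P$ with $Y\le P\le\Phi$ is $\operatorname{Aut}_{\mathcal F}(R)$-invariant.*

Indeed, $S=RW$ and $W$ centralizes the characteristic section $\Phi/Y$ of $R$. So all conjugates of $\operatorname{Aut}_S(R)$ in $\operatorname{Aut}_{\mathcal F}(R)$ normalize $P$. So does the normalizer of $\operatorname{Aut}_S(R)$, because its elements extend to $S$. The Frattini argument gives $(\dagger)$.

Suppose $V_0<V$ is a minimal nonzero $K$-submodule. Its preimage $D$ in $W$ is normal in $N$. Both $V_0$ and $V_0^\perp$ contain $C_V(T)=V_1$. So $V_0$ is totally isotropic and lies in $V_3$. By $(*)$ and $(\dagger)$, there is $v\in V_0\setminus V_2$.

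Let $t\in A$ correspond to $v+V_2$. Since $([v,a],v)=0$ for all $a\in A$, we have $f(t,t,\cdot)=0$. By Lemma 1(b), $[v,A]$ covers the hyperplane $t^\perp=\{\lambda:\lambda(t)=0\}$ of $A^*$. It follows that $\dim V_0=n$ and $(V_0\cap V_2)/V_1=t^\perp$.

By Lemma 2, $[V_0,t]\le V_1$, whereas $\dim[V_0,a]\ge2$ for $a\in A\setminus\langle t\rangle$. By Lemma 3(b),
$$\pm t\text{ are the only quadratic elements $g\in T$ with }\dim[V_0,g]\le1.\tag{5}$$
Since $V_0=V_0^\perp$, the group $C_{\mathrm{Sp}(V)}(V_0)$ is a 3-group whose nontrivial elements are quadratic.

We claim that $t$ centralizes $V_0$. Otherwise it acts on $V_0$ as a transvection with centre $V_1$. By (5) and Sylow's theorem, two distinct $K$-conjugates of $\langle t\rangle$ never generate a 3-group. So the centre of one never lies in the axis of another.

As $K$ does not normalize $V_1$, there is a second conjugate $\langle t'\rangle$. The centres of $t$, $t'$, $(t')^t$ and $(t')^{t^{-1}}$ are the four 1-spaces of a 2-space $\ell$. The axis of every conjugate meets $\ell$ nontrivially, so there are no further conjugates. Then $K$ normalizes $\ell$, contrary to the minimality of $V_0$. This proves the claim.

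Now $E=C_N(D)$ is a normal 3-subgroup of $N$ contained in $R$. We have $E\cap W=D$, and $\bar E\le\langle t\rangle$ by (5). Equality holds, because $W$ induces every automorphism of $D$ that centralizes $D/Z$ and $Z$. So $D$ is central of index 3 in $E$, and $E$ is abelian.

By $(\dagger)$, the group $Q=C_R(D\cap\Phi)$ is $\operatorname{Aut}_{\mathcal F}(R)$-invariant. We have $Q\cap W=D\Phi$. The group $\bar Q$ centralizes $V_0\cap V_2$, and hence a hyperplane of $A^*$. So $\bar Q\le A$ by (1), and then $\bar Q=\langle t\rangle$ by Lemma 2. Thus $E$ has index 3 in $Q$.

Since $[D,\Phi]=Z$ and $[V_2,t]=V_1$, we have $Y\le Q'$. A 3-group with two abelian subgroups of index 3 has derived subgroup of order at most 3. So $E$ is characteristic in $Q$, contradicting $(*)$. ∎

**Proposition 8.** *After replacing $\mathcal F$ by its image under an automorphism of $S$, we have $N_{\mathcal F}(Z)=\mathcal F_S(N)$ with $C_G(Z)\le N\le N_{\hat G}(Z)$.*

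*Proof.* **Step 1: $O^{3'}(K)=H^c$ for some $c\in N_{\mathrm{GSp}(V)}(T)$.**

By Clifford's theorem and $C_V(T)=V_1$, the group $O^{3'}(K)$ is irreducible. It is a proper subgroup of $\mathrm{Sp}(V)$, since $T$ contains no transvection. Let $M$ be a maximal subgroup of $\mathrm{Sp}(V)$ containing it. We check the hypotheses of (I4).

Suppose $M$ preserves a nontrivial direct sum decomposition of $V\otimes\overline{\mathbb F}_3$. A quadratic element cannot permute three summands cyclically. So $A$ normalizes every summand, contradicting $\dim C_V(A)=1$.

Suppose $M$ preserves a decomposition $V'\otimes V''$. A tensor product of two nontrivial unipotent maps is not quadratic in characteristic 3. So each $t_i$ acts on just one factor. Both factors occur, since $\dim C_V(A)=1$. Thus the $t_i$ fall into two nonempty sets spanning complementary subspaces of $A$. Take a minimal linear dependence among the $t_i$. By the 2-transitivity of $L$, we may assume it involves both sets. It then splits into two dependences, a contradiction.

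So (I4) applies to $M$, and likewise to a maximal subgroup containing $H$. Hence $O^{3'}(K)\le H^c$ for some $c\in\mathrm{GSp}(V)$. The group $O^{3'}(K)$ contains a Sylow 3-subgroup of $H^c$ and has no nontrivial normal 3-subgroup. By (I3) it equals $H^c$. By Sylow's theorem we can choose $c$ to normalize $T$.

**Step 2: $c\in\hat H\langle\rho\rangle$, where $\rho$ is a symplectic transvection with centre $V_1$.**

By Lemma 3(b), $c$ permutes the $\pm t_i$. After multiplying on the left by an element of $N_{\hat H}(A)$, we may assume that $c$ centralizes $A$. After multiplying by an element of $\langle-1\rangle A$, we may also assume that $uc=u+y$ with $y\in V_2$.

Then $c$ centralizes $V/V_3$ and $V_1=[u,A,A,A]$, so it is an isometry. For all $a\in A$, Lemma 2 gives
$$0=(u+y,[u+y,a])-(u,[u,a])=(u,[y,a])+(y,[u,a])=-2\lambda_y(a).$$
Hence $y\in V_1$, and $c$ agrees on $u$ with a power of $\rho$. Both maps commute with $A$, and $u$ generates $V$ as an $A$-module. So they are equal.

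**Step 3: $\rho$ is induced by an automorphism of $S$.**

Let $\iota\in N_{\hat G}(Z)$ be an involution mapping to $-1\in\hat H$. By coprime action, $S=WC_S(\iota)$ and $C_W(\iota)=Z$. Also $C_{\operatorname{Aut}(W)}(\iota)$ maps isomorphically onto $\mathrm{GSp}(V)$. Since $\rho$ commutes with $T$, its lift to this centralizer commutes with the action of $C_S(\iota)$. The lift fixes $Z$ pointwise, so it extends to $S$ by the identity on $C_S(\iota)$.

By these three steps we may assume $O^{3'}(K)=H$. Now $H$ is absolutely irreducible, because $\dim C_V(T)=1$. So $N_{\mathrm{GSp}(V)}(H)=\hat H$ by (I1), and $H\le K\le\hat H$. Apply the model theorem to the preimage of $K$ in $N_{\hat G}(Z)$. ∎

## 7. The automorphisms of $R$

Put $\Gamma=\operatorname{Aut}(R)/\operatorname{Aut}_U(R)$. By Lemma 4(b), restriction gives a homomorphism $\Gamma\to\operatorname{Out}(U)$, and we may regard $L=\tilde L/U$ as a subgroup of $\operatorname{Out}(U)$. Let $\Delta\le\Gamma$ be the preimage of the centralizer of $L$.

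By (2) and the absolute irreducibility of $A$, the action on $U/\Phi$ gives a homomorphism
$$\pi:\Delta\to\operatorname{Aut}_L(U/\Phi)\cong\mathrm{GL}_2(3).$$
Also by (2), an automorphism acting as a scalar $\varepsilon=\pm1$ on $U/\Phi$ acts as $\varepsilon^2=1$ on $\Phi/Y$ and as $\varepsilon^3=\varepsilon$ on $Y$.

**Lemma 9.** *If $\tau\in\Delta$ acts as $-1$ on $U/\Phi$, then $\pi$ is injective on $C_\Delta(\tau)$.*

*Proof.* Let $\delta\in\operatorname{Aut}(R)$ represent an element of $C_\Delta(\tau)\cap\ker\pi$. We are free to modify $\delta$ by $\operatorname{Aut}_U(R)$.

The map $g\mapsto g^{-1}(g\delta)$ defines an element $\theta\in\operatorname{Hom}(U/\Phi,\Phi/Y)$. The element $\tau$ inverts this group. It also fixes $\theta$ modulo the maps arising from $\operatorname{Inn}(U)$. So $\theta$ itself arises from $\operatorname{Inn}(U)$, and we may assume that $\delta$ centralizes $U/Y$.

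The automorphisms of $U$ centralizing $U/Y$ form the $L$-module $\operatorname{Hom}(U/\Phi,Y)$, a direct sum of copies of $A^*$. Its image in $\operatorname{Out}(U)$ therefore has no nontrivial $L$-fixed element. So we may assume that $\delta$ centralizes $U$.

Since $C_R(U)=Y=Z(R)$, the automorphisms of $R$ centralizing $U$ form the group $\operatorname{Hom}(R/U,Y)$, and this group embeds in $\Gamma$. It is inverted by $\tau$, because $\tau$ inverts $Y$ and centralizes $R/U\le L$. Hence $\delta=1$. ∎

**Proof of the Theorem.** Take $\mathcal F$ and $N$ as in Proposition 8. Let $\Gamma_{\mathcal F}$, $\Gamma_G$ and $\Gamma_{\hat G}$ be the images in $\Gamma$ of the corresponding automizers of $R$.

The centralizer of $U/\Phi$ in $N_{\hat G}(Y)$ is a normal 3-subgroup, by (2) and Lemma 4(b). So it equals $U$, and $\Gamma_{\hat G}$ is faithful on $U/\Phi$. An element of $\Gamma_{\mathcal F}$ acting as a scalar on $U/\Phi$ normalizes $Z$, so it lies in $\Gamma_{\hat G}$. In particular, $\Gamma_{\mathcal F}$ is also faithful on $U/\Phi$.

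Let $\Lambda_{\mathcal F}$ and $\Lambda_G$ be the normal closures of the image of $\operatorname{Aut}_W(R)$ in $\Gamma_{\mathcal F}$ and $\Gamma_G$. The group $W$ induces the transvections of $Y$ with centre $Z$. By $(*)$ and (I2), neither $\Gamma_{\mathcal F}$ nor $\Gamma_G$ normalizes $Z$. So both normal closures induce $\mathrm{SL}_2(3)$ on $Y$.

Both also lie in $\Delta$. Indeed, the centralizer of $Y$ in $\operatorname{Out}_{\mathcal F}(U)$ is the normal subgroup $C_N(Y)/U$, and $O^{3'}(C_N(Y)/U)=L$. So $\Gamma_{\mathcal F}$ normalizes $L$, as does $\Gamma_G$. Moreover $W$ centralizes $L$, since $[\tilde L,W]\le W_Z\le U$.

Thus $\pi$ embeds each of $\Lambda_{\mathcal F}$ and $\Lambda_G$ in $\mathrm{GL}_2(3)$. Each is generated by 3-elements and is not a 3-group, so each has image $\mathrm{SL}_2(3)$. Their central involutions act as $-1$ on $U/\Phi$, so both lie in $\Gamma_{\hat G}$. By faithfulness they are the same element $\tau$. Both groups now lie in $C_\Delta(\tau)$, and Lemma 9 gives
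$$\Lambda_{\mathcal F}=\Lambda_G.$$
Let $\Lambda\le\operatorname{Aut}(R)$ be the preimage of this group.

The element $\tau$ is induced by some $g\in G$ inverting $Z$. It is also induced by an element of $N$. Since $C_{\hat G}(R)\le U\le N$, we get $g\in N$. Hence $N\ge C_G(Z)\langle g\rangle=N_G(Z)$. So $N=N_{G_1}(Z)$ for some $G_1\in\{G,\hat G\}$.

Finally, $\Lambda$ is transitive on the four subgroups of order 3 in $Y$. So, in both $\mathcal F$ and $\mathcal F_S(G_1)$, the automizer of $R$ is generated by $\Lambda$ and the stabilizer of $Z$. Applying Proposition 6 to each system gives
$$\mathcal F=\langle\mathcal F_S(N),\Lambda\rangle=\mathcal F_S(G_1).\qquad∎$$

## References

[AKO] M. Aschbacher, R. Kessar, B. Oliver, *Fusion Systems in Algebra and Topology*, LMS Lecture Note Series 391, Cambridge, 2011.

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

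[BHR] J. N. Bray, D. F. Holt, C. M. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, LMS Lecture Note Series 407, Cambridge, 2013.

[CS] J. H. Conway, N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999, Chapters 3 and 10.

[G] P. Gautam, *Fusion systems on Sylow 3-subgroups of Fischer and Monster sporadic groups – II*, arXiv:2607.24674.

[O1] B. Oliver, *Fusion systems realizing certain Todd modules*, J. Group Theory 26 (2023); arXiv:2204.07750.

[O2] B. Oliver, *Nonrealizability of certain representations in fusion systems*, arXiv:2209.15375.

[W1] R. A. Wilson, *The complex Leech lattice and maximal subgroups of the Suzuki group*, J. Algebra 84 (1983), 151–188.

[W2] R. A. Wilson, *The local subgroups of the Fischer groups*, J. London Math. Soc. (2) 36 (1987), 77–94.

[W3] R. A. Wilson, *The odd-local subgroups of the Monster*, J. Austral. Math. Soc. Ser. A 44 (1988), 1–16.
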